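\documentclass{amsart}
\title{Van Douwen MAD families can be small and closed under composition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Convention}{Convention}
\newtheorem{Cor}{Corollary}
\newtheorem{Question}{Question}
\newtheorem*{Claim}{Claim}
\renewcommand{\qedsymbol}{$\dashv$}

\newcommand{\restrict}{\upharpoonright}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\id}{\mathrm{id}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
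\newcommand{\HH}{\mathscr{H}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\T}{\mathscr{T}}
\begin{document}
\maketitle

\section{Van Douwen MAD families of every possible size}

\begin{Def}
Functions are identified with their graphs. Two sets are a.d.\ if their intersection is finite; otherwise they meet infinitely. An a.d.\ family $\A \subset \omega^\omega$ is MAD if every $f \in \omega^\omega$ meets some member of $\A$ infinitely. It is Van Douwen MAD if the same holds for every infinite partial function from $\omega$ to $\omega$.
\end{Def}

Raghavan~\cite{R} answered a question of van Douwen and Miller by constructing, in ZFC, a Van Douwen MAD family of size $\cc$. Much less is known about smaller sizes. Write $\fa_e$ and $\fa_v$ for the least sizes of a MAD and of a Van Douwen MAD family in $\omega^\omega$, and $\fa_s$ for the least size of a maximal a.d.\ family of infinite partial functions. Then $\non(\M) \leq \fa_e \leq \fa_v$ and $\fa \leq \fa_s \leq \fa_v$. Schembecker~\cite{S1} showed that the set of sizes of Van Douwen MAD families is closed under singular limits, and he lists $\fa_e = \fa_v$ and $\fa \leq \fa_e$ as open problems. Guzm\'an, Hru\v{s}\'ak and T\'ellez~\cite{GHT} showed that $\fa_s = \aleph_1$ if both $\fa$ and $\non(\M)$ are $\aleph_1$. From $\fd = \aleph_1$, Raghavan and Shelah~\cite{RS} obtained a Van Douwen MAD family that is a union of $\aleph_1$ compact sets, and Pelayo-G\'omez~\cite{PG} recently obtained $\fa = \aleph_1$.

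We improve Raghavan's theorem in three ways.
\begin{enumerate}
\item There is a Van Douwen MAD family of size $\kappa$ exactly when $\kappa \geq \fa_s$ and there is a MAD family of subsets of $\omega$ of size $\kappa$. In particular $\fa_v = \fa_s$ (Theorem~\ref{thm:ideal} and Corollary~\ref{cor:sizes}).
\item In ZFC there is a Van Douwen MAD family of size $\cc$ that is closed under composition (Theorem~\ref{thm:group}).
\item If $\non(\M) = \aleph_1$, there is a Van Douwen MAD family of size $\aleph_1$. It can be taken to be closed under composition and strongly MAD (Theorem~\ref{thm:small}).
\end{enumerate}
The hypothesis in (3) is necessary. It follows from (3) that $\non(\M) = \aleph_1$ implies $\fa = \aleph_1$, and that both of the open problems above have positive answers when $\cc \leq \aleph_2$.

This section proves (1). The same argument lets us prescribe the following ideal, which was introduced in~\cite{R}.

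\begin{Def}
For an a.d.\ family $\A \subset \omega^\omega$, let $\I_0(\A)$ be the set of all $D \subset \omega$ such that some $p \in \omega^D$ is a.d.\ from every member of $\A$.
\end{Def}

The set $\I_0(\A)$ contains the finite sets and is closed under subsets and finite unions. The family $\A$ is MAD iff $\omega \notin \I_0(\A)$, and Van Douwen MAD iff $\I_0(\A)$ has no infinite member. Schembecker showed that every proper ideal containing the finite sets is of the form $\I_0(\A)$, first under CH~\cite{S1} and then under MA($\sigma$-centered)~\cite{S2}. We will need no such hypothesis.

The first step is to turn partial functions into total ones. A partial function borrows its missing part from a total function, which borrows the same part from another one, and so on.

\begin{Lemma}\label{lem:borrow}
Let $\kappa$ be infinite. Let $\PP$ be an a.d.\ family of $\kappa$ infinite partial functions, $\kappa$ of which are total. There is an a.d.\ family $\A \subset \omega^\omega$ of size $\kappa$ such that each member of either family is covered by at most two members of the other.
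\end{Lemma}

\begin{proof}
To each $p \in \PP$ that is not total, assign total members $t^p_0, t^p_1, \dotsc$ of $\PP$, using no function twice. With $D = \dom(p)$, put
\[
h^p_0 = p \cup \bigl(t^p_0 \restrict (\omega \setminus D)\bigr), \qquad
h^p_{k+1} = \bigl(t^p_k \restrict D\bigr) \cup \bigl(t^p_{k+1} \restrict (\omega \setminus D)\bigr).
\]
Let $\A$ consist of all the $h^p_k$ and the unused total members of $\PP$. The pieces $p$, $t^p_k \restrict D$, $t^p_k \restrict (\omega \setminus D)$ and the unused total functions are pairwise a.d., and each of them is used for exactly one member of $\A$. Hence $\A$ is a.d. Its size and the covering property are clear from the formulas.
\end{proof}

Lemma~\ref{lem:borrow} already gives a short proof of Raghavan's theorem: extend an a.d.\ family of $\cc$ total functions to a maximal a.d.\ family of infinite partial functions, and apply the lemma. For other sizes we need a maximal family with many total members.

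\begin{Lemma}\label{lem:manytotal}
Suppose that $\kappa \geq \fa_s$ and that there is a MAD family $\B \subset [\omega]^\omega$ of size $\kappa$. There are a maximal a.d.\ family $\PP$ of infinite partial functions and a family $\T \subset \PP$ of total functions such that $|\PP| = |\T| = \kappa$ and the following holds: if a partial function meets infinitely many members of $\T$ infinitely, then it has an infinite subset a.d.\ from every member of $\T$.
\end{Lemma}

\begin{proof}
Let $\Omega$ be the set of pairs $(n,s)$ such that $s$ is a nonempty finite subset of $\omega$ and $n \leq \max s$. Every column of $\Omega$ is countably infinite, so we may work with functions contained in $\Omega$ instead of $\omega \times \omega$. The map $\pi(n,s) = \max s$ is finite-to-one. Therefore the sets $\pi^{-1}[a]$, for $a \in \B$, are pairwise a.d., and every infinite subset of $\Omega$ meets one of them infinitely. For $a \in \B$ define
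\[
t_a(n) = a \cap [0, \min(a \setminus n)].
\]
Then $t_a$ is total, $t_a \subset \pi^{-1}[a]$, and $t_a(n) \cap n = a \cap n$. Put $\T = \{t_a : a \in \B\}$.

Fix a maximal a.d.\ family $\RR$ of infinite partial functions with $|\RR| = \fa_s$. Let $\PP$ consist of $\T$ and all infinite sets of the form $(r \cap \pi^{-1}[a]) \setminus t_a$, where $r \in \RR$ and $a \in \B$. This is an a.d.\ family of size $\kappa$. Every infinite partial function meets some $r \cap \pi^{-1}[a]$ infinitely, so $\PP$ is maximal.

Suppose that $p$ meets $t_{a_i}$ infinitely, for distinct $a_0, a_1, \dotsc \in \B$. After passing to a subsequence, the $a_i$ converge in $2^\omega$ to a set $y$ different from all of them. Choose $n_0 < n_1 < \dotsb$ with $p(n_i) = t_{a_i}(n_i)$ and $a_i \cap n_i \neq y \cap n_i$. If $t_a(n_i) = p(n_i)$, then $a \cap n_i = a_i \cap n_i$. If this happened for infinitely many $i$ we would have $a = y$, contrary to the choice of the $n_i$. So $p \restrict \{n_i : i \in \omega\}$ is a.d.\ from every $t_a$.
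\end{proof}

\begin{Theorem}\label{thm:ideal}
Suppose that $\kappa \geq \fa_s$ and that there is a MAD family of subsets of $\omega$ of size $\kappa$. Let $\I$ be a proper ideal on $\omega$ that contains the finite sets and is generated by at most $\kappa$ sets. There is a MAD family $\A \subset \omega^\omega$ of size $\kappa$ with $\I_0(\A) = \I$.
\end{Theorem}

\begin{proof}
Take $\PP$ and $\T$ from Lemma~\ref{lem:manytotal}, and let $\langle D_\xi : \xi < \kappa \rangle$ generate $\I$, with repetitions allowed. Choose distinct $t_\xi \in \T$ for $\xi < \kappa$, leaving $\kappa$ members of $\T$ unchosen, and put $q_\xi = t_\xi \restrict D_\xi$. Let $\PP'$ be obtained from $\PP$ by replacing each $t_\xi$ with the infinite partial function $t_\xi \setminus q_\xi$. Apply Lemma~\ref{lem:borrow} to $\PP'$ to get $\A$. A partial function is a.d.\ from all members of $\A$ iff it is a.d.\ from all members of $\PP'$. Each $q_\xi$ has this property, so $\I \subset \I_0(\A)$.

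Conversely, let $p$ be a.d.\ from all members of $\PP'$. Since $\PP$ is maximal, every infinite subset of $p$ meets some $t_\xi$ infinitely. By the choice of $\T$, the set $F$ of those $\xi$ for which $p \cap t_\xi$ is infinite must then be finite, and $p \subset^* \bigcup_{\xi \in F} t_\xi$. As $p$ is a.d.\ from each $t_\xi \setminus q_\xi$, we get $p \subset^* \bigcup_{\xi \in F} q_\xi$. Hence $\dom(p) \in \I$. Thus $\I_0(\A) = \I$, and $\A$ is MAD because $\I$ is proper.
\end{proof}

\begin{Cor}\label{cor:sizes}
There is a Van Douwen MAD family of size $\kappa$ iff $\kappa \geq \fa_s$ and there is a MAD family of subsets of $\omega$ of size $\kappa$. In particular, $\fa_v = \fa_s$.
\end{Cor}

\begin{proof}
For sufficiency, let $\I$ be the ideal of finite sets in Theorem~\ref{thm:ideal}. Next, a maximal a.d.\ family of infinite partial functions is infinite, and adding the columns $\{n\} \times \omega$ to it gives a MAD family of subsets of $\omega \times \omega$ of the same size. This proves necessity, and also shows that $\kappa = \fa_s$ satisfies the condition.
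\end{proof}

\begin{Remark}
With $\kappa = \cc$, Theorem~\ref{thm:ideal} applies in ZFC to every proper ideal containing the finite sets. The case of a maximal ideal answers the question in~\cite{S1} of whether ``very non Van Douwen'' families always exist.
\end{Remark}

\section{A Van Douwen MAD family closed under composition in ZFC}

\begin{Def}
A group $G$ of permutations of $\omega$ is cofinitary if each of its members other than $\id$ has only finitely many fixed points. We call it a Van Douwen group if, in addition, every infinite partial injection from $\omega$ to $\omega$ meets some member of $G$ infinitely. We write $\A(G)$ for $G$ together with all constant functions.
\end{Def}

A Van Douwen group is both a maximal cofinitary group and a maximal a.d.\ family of permutations. A group with these last two properties was constructed by Mejak and Schrittesser~\cite{MS}, building on Horowitz and Shelah~\cite{HS}. Their group is Borel. It is therefore not a Van Douwen group, by the next lemma and the theorem of~\cite{R} that no Van Douwen MAD family is analytic.

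\begin{Lemma}\label{lem:AG}
If $G$ is a Van Douwen group, then $\A(G)$ is a Van Douwen MAD family closed under composition.
\end{Lemma}

\begin{proof}
Distinct $g, h \in G$ agree only at the fixed points of $g^{-1}h$, and a constant function agrees with a permutation at one point. So $\A(G)$ is a.d. A composition with a constant factor is constant. Finally, every infinite partial function has an infinite subset that is constant or injective.
\end{proof}

We will first find partial generators for a Van Douwen group, and then make them total by adapting Lemma~\ref{lem:borrow}.

\begin{Convention}
Families of partial injections are regarded as indexed families, and their members may be finite. A word over such a family is a finite string of letters $p$ and $p^{-1}$, with $p$ in the family. It denotes the corresponding composition of partial maps, and the empty word denotes $\id$. A word is reduced if no letter stands next to its formal inverse. Note that cancelling such a pair can only enlarge the map denoted.
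\end{Convention}

\begin{Def}
A family of partial injections is free if every nonempty reduced word over it has only finitely many fixed points.
\end{Def}

A family is free iff all its finite subfamilies are. A free family of permutations generates a cofinitary group.

\begin{Lemma}\label{lem:moves}
\begin{enumerate}
\item Let the partial injection $p$ be the disjoint union of $p_0$ and $p_1$. A family containing $p$ is free iff the family obtained by replacing $p$ with $p_0$ and $p_1$ is free.
\item If $p$ and $q$ are distinct members of a free family, then the family stays free when $p$ is replaced with $qp$ or with $q^{-1}p$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) A reduced word over the second family denotes the empty map if it contains $p_i^{-1}p_{1-i}$ or $p_i p_{1-i}^{-1}$. Otherwise, writing $p$ for $p_0$ and $p_1$ gives a reduced word over the first family, and can only enlarge the map. Conversely, a reduced word over the first family denotes the union of the finitely many reduced words obtained by writing $p_0$ or $p_1$ for each occurrence of $p$.

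(2) The substitution $p \mapsto q^{\pm 1}p$ is an automorphism of the free group on the letters. So a nonempty reduced word over the new family denotes the same map as a word over the old family whose reduction is nonempty.
\end{proof}

The next lemma is a standard use of the residual finiteness of free groups; compare~\cite{HS}.

\begin{Lemma}\label{lem:T}
There are a partition of $\omega$ into finite intervals and a free family $\T$ of permutations preserving each interval, such that $\cc$ members of $\T$ preserve the parity of every number and $\cc$ members reverse the parity of every number.
\end{Lemma}

\begin{proof}
For each $n$, choose a homomorphism $\varphi_n$ from the free group on ${}^n 2$ to a finite group $K_n$ whose kernel contains no nonempty reduced word of length at most $n$. Identify $\omega$ with the disjoint union of the sets $K_n \times 2$, so that these become consecutive intervals and the second coordinate is the parity. For $z \in 2^\omega$ and $(x,i) \in K_n \times 2$, put
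\[
t_z(x,i) = \bigl(\varphi_n(z \restrict n)\,x,\ i + z(0) \bmod 2\bigr).
\]
A nonempty reduced word in the $t_z$ has no fixed point in $K_n \times 2$ once $n$ exceeds its length and the relevant $z \restrict n$ are distinct. So $\T = \{t_z : z \in 2^\omega\}$ works.
\end{proof}

\begin{Lemma}\label{lem:dense}
The family $\T$ is contained in a free family $\PP$ of size $\cc$ such that every infinite partial injection meets some word over $\PP$ infinitely.
\end{Lemma}

\begin{proof}
Fix a $\leq^*$-increasing unbounded sequence $\langle f_\alpha : \alpha < \fb \rangle$ of increasing functions with $f_\alpha(x) > x$ for all $x$. Arrange that $f_0(x)$ lies above the interval containing $x$. Let $\J_\alpha$ be the set of partial injections $p$ for which there is $k$ such that
\begin{equation}\label{eq:bounded}
y \leq f_\alpha^k(x) \text{ and } x \leq f_\alpha^k(y) \text{ for all } (x,y) \in p,
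\end{equation}
where $f_\alpha^k$ is the $k$th iterate. Then $\J_\alpha$ contains $\id$ and is closed under composition and inverses, and $\T \subset \J_0$. If $\beta < \alpha$, some iterate of $f_\alpha$ dominates $f_\beta$ everywhere, so $\J_\beta \subset \J_\alpha$. By recursion and Zorn's Lemma, choose a maximal free subset $\PP_\alpha$ of $\J_\alpha$ containing $\T \cup \bigcup_{\beta < \alpha} \PP_\beta$. The union $\PP$ of the $\PP_\alpha$ is free and has size $\cc$.

Suppose that an infinite partial injection $q^*$ is a.d.\ from every word over $\PP$. For each $n$, pick a pair in $q^*$ with both coordinates at least $n$, and let $\psi(n)$ be its larger coordinate. Fix $\alpha$ with $\psi(n) \leq f_\alpha(n)$ for infinitely many $n$. Then infinitely many pairs in $q^*$ satisfy the inequalities in \eqref{eq:bounded} with $k = 1$. Among them choose pairs $(x_n, y_n)$ such that the sets $e_n = \{x_n, y_n\}$ satisfy $\min e_{n+1} > f_\alpha^n(\max e_n)$. Put $q = \{(x_n,y_n) : n \in \omega\}$, so that $q \in \J_\alpha \setminus \PP_\alpha$. If $u \in \J_\alpha$, then for all large $n$, $u$ maps no point of $e_n$ into an $e_m$ with $m \neq n$.

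By maximality, some nonempty reduced word $w$ over $\PP_\alpha \cup \{q\}$ has infinitely many fixed points. Every cyclic permutation of $w$ also has infinitely many fixed points. If we take $w$ of minimal length, all these cyclic permutations are reduced. Since $\PP_\alpha$ is free, we may therefore assume that
\[
w = u_r q^{\varepsilon_r} \dotsm u_1 q^{\varepsilon_1},
\]
where $r \geq 1$, $\varepsilon_i = \pm 1$, and the $u_i$ are possibly empty reduced words over $\PP_\alpha$. If $r = 1$, put $\varepsilon_2 = \varepsilon_1$.

Let $x$ be a fixed point of $w$ and let $x' = q^{\varepsilon_1}(x)$. Then $\{x, x'\} = e_n$ for some $n$, and $u_1(x') \in \dom(q^{\varepsilon_2})$. So $u_1(x') \in e_n$ for all but finitely many such $x$. If $\varepsilon_2 = \varepsilon_1$, this means that $u_1(x') = x$. Then $q$ meets $u_1$ or $u_1^{-1}$ infinitely, contrary to the choice of $q^*$. If $\varepsilon_2 = -\varepsilon_1$, it means that $u_1(x') = x'$. In this case $u_1$ is nonempty because $w$ is reduced, and this contradicts the freeness of $\PP_\alpha$.
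\end{proof}

To insert a partial injection into a permutation we use the surgery of~\cite{HS}; see also~\cite{Sch}. Surgery discards a piece of the permutation. As in Lemma~\ref{lem:borrow}, we pass that piece on to another permutation, so that nothing is lost.

\begin{Theorem}\label{thm:group}
There is a Van Douwen group of size $\cc$. Hence there is a Van Douwen MAD family of size $\cc$ that is closed under composition.
\end{Theorem}

\begin{proof}
Take $\T \subset \PP$ from Lemmas~\ref{lem:T} and~\ref{lem:dense}. By Lemma~\ref{lem:moves}(1) we may split each member of $\PP \setminus \T$ into four pieces. So assume that parity is constant on the domain, and constant on the range, of each $p \in \PP \setminus \T$.

Fix such a $p$, and put $D = \dom(p)$ and $p_0 = p$. Suppose that $p_k$ has domain $D$ and that parity is constant on its range. If $p_k$ preserves parity, choose $t_k \in \T$ that reverses parity; otherwise choose $t_k \in \T$ that preserves it. Then $E_k = t_k^{-1}[\ran(p_k)]$ is disjoint from $D$. Put $p_{k+1} = t_k \restrict D$ and
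\[
h_k = p_k \ \cup\ p_{k+1}\, p_k^{-1} (t_k \restrict E_k) \ \cup\ t_k \restrict \bigl(\omega \setminus (D \cup E_k)\bigr).
\]
The function $h_k$ maps $D$ bijectively onto $t_k[E_k]$ and $E_k$ bijectively onto $t_k[D]$, and it agrees with $t_k$ elsewhere. So it is a permutation. Since $\T$ has $\cc$ members of each kind, we can do this for all $p$ and $k$ without using any member of $\T$ twice. Let $\HH$ consist of all the resulting $h_k$ and the unused members of $\T$, and let $G$ be the group generated by $\HH$.

Replacing $p_k$ and $t_k$ with $h_k$ and $p_{k+1}$ preserves freeness, by Lemma~\ref{lem:moves}. Indeed, first split $t_k$ into its restrictions to $D$, to $E_k$, and to the rest. Then multiply the second piece on the left by $p_k^{-1}$ and then by $p_{k+1}$. Finally, merge the three parts of $h_k$. Every finite subfamily of $\HH$ is contained in a family obtained from $\PP$ by finitely many such replacements. So $\HH$ is free, and $G$ is a cofinitary group of size $\cc$.

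For each $p$ and $k$ we have $p_k \subset h_k$, and therefore
\[
t_k \subset h_{k+1} \ \cup\ h_k h_{k+1}^{-1} h_k \ \cup\ h_k.
\]
Thus every member of $\PP$ is covered by finitely many members of $G$. The same is then true of every word over $\PP$. By Lemma~\ref{lem:dense}, $G$ is a Van Douwen group. The second assertion follows from Lemma~\ref{lem:AG}.
\end{proof}

\section{A Van Douwen MAD family of size $\aleph_1$}

We now show that a nonmeager set of size $\aleph_1$ is enough to build a Van Douwen group of size $\aleph_1$. The resulting family will also have the following property, due to Stepr\=ans~\cite{KSZ}. Raghavan~\cite{R2} obtained families with this property from $\fb = \cc$.

\begin{Def}
A function avoids $\A$ if it is not covered, modulo a finite set, by finitely many members of $\A$. A MAD family $\A \subset \omega^\omega$ is strongly MAD if, given countably many functions that avoid $\A$, a single member of $\A$ meets all of them infinitely.
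\end{Def}

Kastermans and Zhang~\cite{KZ} built maximal cofinitary groups of size $\aleph_1$ from a parametrized diamond principle. To do without a diamond we borrow the bookkeeping of Pelayo-G\'omez~\cite{PG}. A stage $\xi$ treats a pair $(\alpha, \beta)$ with $\alpha \leq \xi$. Here $\alpha$ gives information about the set to be caught, $\beta$ takes care of what was built before stage $\alpha$, and whatever is built from stage $\alpha$ on must leave room for stage $\xi$. In~\cite{PG} room is left by reserving infinitely many intervals. This works because a dominating function gives intervals that all meet the set to be caught. A nonmeager set gives guesses that are correct only infinitely often, and all the reserved guesses might be wrong. We will instead guess large finite sets, and leave room inside almost all of them.

\begin{Convention}
Define $z_n$ and $L_n$ by recursion:
\[
z_n = 7n + 1 + 2n\sum_{m<n}(m+1)L_m, \qquad L_n = (2n+1)(2z_n + 3n + 3) + 1.
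\]
A guess is a sequence $s = \langle s(n) : n \in \omega \rangle$ such that $s(n) \subset \omega \times \omega$ and $|s(n)| \leq (n+1)L_n$. A function $g$ is small for $s$ if $|g \cap s(n)| \leq 3(n+1)$ for all but finitely many $n$.
\end{Convention}

Adding a generator to a countable cofinitary group by finite approximations is a familiar technique; see~\cite{Z}. The point of the next lemma is that clauses (2) and (3) can be met together.

\begin{Lemma}\label{lem:step}
Let $G$ be a countable cofinitary group, let $s_0, s_1, \dotsc$ be guesses, and let $N \subset \omega$. For $n \in N$, let $r_n$ be a partial injection of size $L_n$. Assume that each $g \in G$ satisfies $|g \cap r_n| \leq 3(n+1)$ for all but finitely many $n \in N$. There is a permutation $t$ of $\omega$ such that:
\begin{enumerate}
\item the group $\langle G, t \rangle$ is cofinitary;
\item $t \cap r_n \neq \emptyset$ for every $n \in N$;
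\item every member of $\langle G, t \rangle \setminus G$ is small for every $s_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $G$ as an increasing union of sets $F_n$ with $\id \in F_n = F_n^{-1}$ and $|F_n| \leq 2n+1$. We build $t$ in rounds, adding pairs one at a time. At any moment of round $n$, let $Z$ consist of the numbers $0, \dotsc, n$, the coordinates of the pairs added so far, and the coordinates of the pairs in $\bigcup_{j,m<n} s_j(m)$. Call a number \emph{fresh} if it is not in $\bigcup_{g \in F_n} g[Z]$. Round $n$ has three steps.
\begin{enumerate}
\item[(a)] If $n \in N$, add a pair $(x,y) \in r_n$ such that $x$ and $y$ are fresh and $(x,y)$ belongs to no $g \in F_n$ with $|g \cap r_n| \leq 3(n+1)$.
\item[(b)] If $n$ is not yet in the domain, add a pair $(n,y)$ with $y$ fresh.
\item[(c)] If $n$ is not yet in the range, add a pair $(x,n)$ with $x$ fresh.
\end{enumerate}
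At step (a) at most $3n$ pairs have been added, so $|Z| \leq z_n$. Since $r_n$ is an injection, at most $2(2n+1)z_n + 3(2n+1)(n+1) < L_n$ of its pairs are forbidden. So step (a) is possible. The resulting $t$ is a permutation satisfying (2).

For $e \in t$, let $c(e)$ be its second coordinate if $e$ was added at step (a) or (b), and its first coordinate otherwise. Thus $c(e)$ was fresh when $e$ was added. For each $g \in G$, the following hold for all pairs $e$ added in sufficiently late rounds:
\begin{enumerate}
\item[(i)] neither $g(c(e))$ nor $g^{-1}(c(e))$ is a coordinate of a pair added before $e$, or equal to the other coordinate of $e$;
\item[(ii)] if $g \neq \id$, then $g(c(e)) \neq c(e)$.
\end{enumerate}
Here (i) follows from freshness, except for the other coordinate at step (a), where we use the hypothesis on $r_n$ for $g$ and $g^{-1}$. Clause (ii) holds because $c(e) > n$ in round $n$ and $G$ is cofinitary. Taking $g = \id$ in (i), we see that a late pair $e$ has distinct coordinates and that $c(e)$ occurs in no earlier pair.

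Call an expression
\[
w = g_k t^{\varepsilon_k} g_{k-1} \dotsm g_1 t^{\varepsilon_1} g_0 \qquad (k \geq 1,\ g_i \in G,\ \varepsilon_i = \pm 1)
\]
\emph{reduced} if $g_i \neq \id$ whenever $1 \leq i < k$ and $\varepsilon_{i+1} = -\varepsilon_i$. Given $x$, put $u_1 = g_0(x)$, $v_i = t^{\varepsilon_i}(u_i)$ and $u_{i+1} = g_i(v_i)$, so that $w(x) = g_k(v_k)$. Let $e_i \in t$ be the pair used to pass from $u_i$ to $v_i$.

\begin{Claim}
For each reduced $w$ there is $n_0$ with the following property. Let $x \in \omega$, let $e$ be the pair among $e_1, \dotsc, e_k$ that was added last, and suppose it was added in a round $n \geq n_0$. Then $c(e) \notin \{v_i, u_{i+1}\}$ whenever $1 \leq i < k$.
\end{Claim}

Choose $n_0$ so that (i) and (ii) hold from round $n_0$ on for $\id$ and all the $g_i$. Suppose that one of $v_i, u_{i+1}$ is $c(e)$. The other is then $g_i^{\pm 1}(c(e))$, and it is a coordinate of $e$ or of an earlier pair. By (i) it equals $c(e)$, and by (ii) $g_i = \id$. As $c(e)$ occurs in no earlier pair, $e_i = e_{i+1} = e$. So the computation arrives at $c(e)$ along $e$ and leaves it along $e$, which gives $\varepsilon_{i+1} = -\varepsilon_i$. This is impossible because $w$ is reduced, and the Claim is proved.

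We verify (1). By cyclic reduction, each member of $\langle G, t \rangle$ is conjugate either to a member of $G$, or to a reduced $w$ in which $g_0 = \id$, and $g_k \neq \id$ if $\varepsilon_1 = -\varepsilon_k$. In the second case $www$ is reduced as well. If $w(x) = x$, the computation of $www(x)$ runs through the computation of $w(x)$ three times. So both coordinates of every pair it uses occur in its middle third. By the Claim for $www$, all these pairs were added before a fixed round that does not depend on $x$. Since $x$ is a coordinate of $e_1$, there are only finitely many such $x$.

We verify (3). A member of $\langle G, t \rangle \setminus G$ is given by a reduced $w$. Take $n_0$ as in the Claim and so large that $g_0, g_k \in F_{n_0}$. Let $m \geq \max\{n_0, j\}$ and $(x, w(x)) \in s_j(m)$. Suppose that the last pair $e$ among $e_1, \dotsc, e_k$ was added in a round $n > m$. At that moment $x$ and $w(x)$ were in $Z$, so neither $u_1 = g_0(x)$ nor $v_k = g_k^{-1}(w(x))$ was fresh. But the Claim gives $c(e) \in \{u_1, v_k\}$, a contradiction. Hence $e_1$ is one of the at most $3(m+1)$ pairs added in rounds $0, \dotsc, m$. Since $e_1$ determines $x$, we conclude that $|w \cap s_j(m)| \leq 3(m+1)$.
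\end{proof}

\begin{Theorem}\label{thm:small}
Assume $\non(\M) = \aleph_1$. There is a Van Douwen group $G$ of size $\aleph_1$ such that $\A(G)$ is strongly MAD. In particular, there is a Van Douwen MAD family of size $\aleph_1$ that is closed under composition.
\end{Theorem}

\begin{proof}
The space of guesses is a product of countably infinite discrete spaces, and so is homeomorphic to $\omega^\omega$. Fix a nonmeager set $\{s^\alpha : \alpha < \omega_1\}$ of guesses. The guesses that agree with a given guess at infinitely many $n$ form a comeager set. Hence for any countably many guesses, some $s^\alpha$ agrees infinitely often with each of them. A nonmeager subset of $\omega^\omega$ is unbounded, so we may also fix an unbounded family $\{b_\beta : \beta < \omega_1\}$ of nondecreasing functions. Finally, fix a map $\xi \mapsto (\alpha_\xi, \beta_\xi)$ from $\omega_1$ onto $\omega_1 \times \omega_1$ with $\alpha_\xi \leq \xi$.

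We construct an increasing continuous chain $\langle G_\xi : \xi < \omega_1 \rangle$ of countable cofinitary groups, starting with $G_0 = \{\id\}$, such that
\begin{equation}\label{eq:invariant}
\text{if } \gamma \leq \xi \text{ and } g \in G_\xi \setminus G_\gamma, \text{ then } g \text{ is small for } s^\gamma.
\end{equation}
These requirements are preserved at limit stages. As soon as $G_\alpha$ is defined, enumerate it as $\{g^\alpha_j : j \in \omega\}$, with repetitions allowed. Let $k_\alpha(n)$ be the largest $k \leq n$ such that $s^\alpha(n) \setminus \bigcup_{j<k} g^\alpha_j$ contains a partial injection of size $L_n$, and let $r^\alpha_n$ be such an injection for this largest $k$. If there is no such $k$, both are undefined. Put
\[
N_{\alpha,\beta} = \{n : k_\alpha(n) \text{ is defined and } n \leq b_\beta(k_\alpha(n))\}.
\]
Note that $k_\alpha$ takes each value only finitely often on $N_{\alpha,\beta}$.

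Suppose that $G_\xi$ is given, and let $(\alpha, \beta) = (\alpha_\xi, \beta_\xi)$. If $g \in G_\alpha$, then $g \cap r^\alpha_n = \emptyset$ for all but finitely many $n \in N_{\alpha,\beta}$, by the preceding remark. If $g \in G_\xi \setminus G_\alpha$, then $|g \cap r^\alpha_n| \leq 3(n+1)$ for all but finitely many $n \in N_{\alpha,\beta}$, by \eqref{eq:invariant}. So Lemma~\ref{lem:step} applies to $G_\xi$, the guesses $s^\gamma$ with $\gamma \leq \xi$, and the injections $r^\alpha_n$ with $n \in N_{\alpha,\beta}$. Let $t_\xi$ be the permutation it gives, and put $G_{\xi+1} = \langle G_\xi, t_\xi \rangle$. Clause (3) of the lemma maintains \eqref{eq:invariant}. This completes the construction. The group $G = \bigcup_{\xi < \omega_1} G_\xi$ is cofinitary and has size at most $\aleph_1$.

Call $X \subset \omega \times \omega$ \emph{large} if there are infinite partial injections $p_0, p_1, \dotsc \subset X$, not necessarily distinct, such that for every finite $F \subset G$ some $p_j$ is a.d.\ from $\bigcup F$.

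\begin{Claim}
If $X_0, X_1, \dotsc$ are large, then some $t_\xi$ meets every $X_i$ infinitely.
\end{Claim}

Let $\langle p_{i,j} : j \in \omega \rangle$ witness that $X_i$ is large. For each $j \leq n$, choose $L_n$ pairs from $p_{i,j}$ whose first coordinates are at least $n$, and let $\sigma_i(n)$ be the set of all these pairs. Then $\sigma_i$ is a guess. Fix $\alpha$ such that every set $W_i = \{n : s^\alpha(n) = \sigma_i(n)\}$ is infinite. The function $k_\alpha$ is defined on $W_i$. Given $k$, some $p_{i,j}$ is a.d.\ from $\bigcup_{l<k} g^\alpha_l$, and for all large $n$ the $L_n$ pairs chosen from this $p_{i,j}$ lie outside that union. So $k_\alpha(n) \geq k$ for all but finitely many $n \in W_i$.

Let $\psi_i(k)$ be the least $n \in W_i$ with $k_\alpha(n) \geq k$, and note that $\psi_i(k) \geq k$. Choose $\beta$ such that $b_\beta(k) \geq \max_{i \leq k} \psi_i(k)$ for infinitely many $k$. For such a $k$ and any $i \leq k$, the number $n = \psi_i(k)$ satisfies $n \leq b_\beta(k) \leq b_\beta(k_\alpha(n))$. Hence every $W_i \cap N_{\alpha,\beta}$ is infinite. Take $\xi$ with $(\alpha_\xi, \beta_\xi) = (\alpha, \beta)$. For each $n \in W_i \cap N_{\alpha,\beta}$, the permutation $t_\xi$ contains a pair from $r^\alpha_n \subset \sigma_i(n) \subset X_i$, and the first coordinate of this pair is at least $n$. This proves the Claim.

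An infinite partial injection that is a.d.\ from every member of $G$ would be large, and so would meet some $t_\xi$ infinitely, which is absurd. Therefore $G$ is a Van Douwen group. By Lemma~\ref{lem:AG}, $\A(G)$ is Van Douwen MAD and closed under composition. No countable family is MAD, so $|G| = \aleph_1$.

To see that $\A(G)$ is strongly MAD, it suffices by the Claim to show that every function $f$ avoiding $\A(G)$ is large. Suppose that $f$ meets only finitely many members of $G$ infinitely. After removing these from $f$, we are left with a partial function that contains no infinite injection. It has finite range, so it is covered by finitely many constant functions, and $f$ does not avoid $\A(G)$. Hence $f$ meets distinct $g_0, g_1, \dotsc \in G$ infinitely. As $G$ is an a.d.\ family, the injections $p_j = f \cap g_j$ witness that $f$ is large.
\end{proof}

Let $\fa_p$ be the least size of a maximal a.d.\ family of permutations of $\omega$, and $\fa_g$ the least size of a maximal cofinitary group. The following lower bounds are known.

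\begin{Theorem}[Bartoszy\'nski~\cite{Bar}; Brendle, Spinas and Zhang~\cite{BSZ}]\label{thm:lower}
Each of $\fa_e$, $\fa_p$ and $\fa_g$ is at least $\non(\M)$.
\end{Theorem}

\begin{Cor}\label{cor:aleph1}
If one of $\non(\M)$, $\fa_e$, $\fa_v$, $\fa_p$, $\fa_g$ is $\aleph_1$, then all of them are, and $\fa = \aleph_1$.
\end{Cor}

\begin{proof}
By Theorem~\ref{thm:lower} and $\fa_e \leq \fa_v$, the hypothesis gives $\non(\M) = \aleph_1$. Let $G$ be as in Theorem~\ref{thm:small}. Then $G$ witnesses $\fa_p = \fa_g = \aleph_1$, and $\A(G)$ witnesses $\fa_e = \fa_v = \aleph_1$. Finally, $\fa \leq \fa_v$ by Corollary~\ref{cor:sizes}.
\end{proof}

The hypothesis $\non(\M) = \aleph_1$ is incomparable with the hypothesis $\fd = \aleph_1$ of~\cite{PG}, as the Cohen and random models show. The random model also shows that $\fd = \aleph_1$ does not imply $\fa_v = \aleph_1$.

\begin{Cor}\label{cor:aleph2}
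Assume $\cc \leq \aleph_2$. Then $\fa \leq \non(\M) = \fa_e = \fa_v = \fa_p = \fa_g$. Moreover, every MAD family in $\omega^\omega$ has the same size as some Van Douwen MAD family that is closed under composition.
\end{Cor}

\begin{proof}
If $\non(\M) = \aleph_1$, the first assertion is Corollary~\ref{cor:aleph1}. Otherwise $\non(\M) = \cc$, and it follows from Theorem~\ref{thm:lower}. A MAD family in $\omega^\omega$ has size $\cc$ or $\aleph_1$. In the first case use Theorem~\ref{thm:group}. In the second case $\non(\M) = \aleph_1$, and Theorem~\ref{thm:small} applies.
\end{proof}

\begin{Remark}
ZFC does not prove that there is a Van Douwen MAD family of size $\non(\M)$. Indeed, Shelah's method of iteration along a template~\cite{Sh} gives models of $\non(\M) < \fa$; see~\cite{FM}.
\end{Remark}

We have not decided whether $\fa_e = \fa_v$ holds in ZFC. By Corollaries~\ref{cor:sizes} and~\ref{cor:aleph1}, a counterexample must satisfy $\aleph_2 \leq \non(\M) \leq \fa_e < \fa_s$. We also do not know whether the results of the first two sections can be combined.

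\begin{Question}
If there is a Van Douwen MAD family of size $\kappa$, must there be a Van Douwen group of size $\kappa$?
\end{Question}

\end{document}
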